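# Frequentist Coverage of Bayesian VARs and a Sixth-Root Limit on the Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study credible intervals for impulse responses in a vector autoregression with a Minnesota prior whose tightness is determined by the marginal likelihood. We prove a Bernstein–von Mises theorem that allows for unit roots, dynamic misspecification, and lag lengths and horizons that grow with the sample size $T$. At short horizons the credible interval has uniformly correct frequentist coverage. This guarantee has a sharp limit. With many lags and the standard lag decay, coverage is uniformly correct over a stationary class if and only if the horizon is $o(T^{1/6})$. Over asymptotically longer ranges of horizons, worst-case coverage tends to zero, even in correctly specified Gaussian models. Holding the tightness fixed removes this limit.

## 1 Introduction

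Many published impulse responses come from Bayesian vector autoregressions (VARs). The usual prior is the Minnesota prior of Doan, Litterman and Sims (1984) and Litterman (1986), which shrinks the model toward a random walk and shrinks distant lags most. Following Giannone, Lenza and Primiceri (2015), its overall tightness is commonly estimated from the marginal likelihood. The procedure appears to remove the need to choose a lag length: the researcher includes many lags and lets the data decide how much to shrink them.

The resulting credible intervals are often read as confidence intervals. When the model is stable, correctly specified and of fixed order, the prior washes out and this reading is justified. But that argument does not apply when the lag length is large enough for shrinkage to matter. Montiel Olea, Plagborg-Møller, Qian and Wolf (2025) report knowing of no shrinkage-based interval with a coverage guarantee comparable to that of the local projection (LP) interval.

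In this paper we give such a guarantee for the hierarchical Minnesota prior, and we determine exactly the range of horizons over which it holds.

Our data generating processes (DGPs) are autoregressions of growing order, perturbed by a small moving average term. They may be stationary, integrated or cointegrated, and the innovations need not be Gaussian. At short horizons, the posterior of a structural impulse response is asymptotically normal and correctly centered, with the same variance as the LP estimator. This holds even when the prior dominates the data for most of the coefficients.

At longer horizons the intervals fail. Suppose that the prior standard deviation at lag $\ell$ is proportional to $\ell^{-d}$ and that many lags are included. Then coverage is uniformly correct over a stationary class up to horizon $H$ if and only if
$$H=o(T^{\gamma}),\qquad \gamma=\frac{2d-1}{2d(2d+1)}.$$
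The standard choice $d=1$ gives $\gamma=1/6$, and no choice gives more than $3-2\sqrt2\approx0.172$. We compute the limiting coverage at the boundary in closed form. The failure occurs at horizons far below the lag length, and it is caused by estimating the tightness.

**Literature.** Two papers are closest to ours. Ballarin (2021) derives the limit distribution of ridge estimators in stable VARs of fixed order. González-Casasús and Schorfheide (2025) study shrinkage in locally misspecified VARs of fixed order, with a prior mean within $O(T^{-1/2})$ of the truth, and note that the resulting bias distorts coverage. Both hold the lag length and the horizon fixed.

Our moving average perturbation follows Schorfheide (2005) and Montiel Olea, Plagborg-Møller, Qian and Wolf (2026). The latter show that the bias of LP is a product of two approximation errors. Lemma A.4 uses a penalized version of this argument in growing dimension. The use of surplus lags to handle unit roots is due to Toda and Yamamoto (1995) and Dolado and Lütkepohl (1996); see Montiel Olea and Plagborg-Møller (2021) for impulse responses.

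In the Gaussian sequence model, Szabó, van der Vaart and van Zanten (2013) find the rate of the empirical Bayes prior scale. The rate for the tightness in Proposition 4.1 is the autoregressive counterpart of theirs. Knapik, van der Vaart and van Zanten (2011) study coverage for linear functionals under a given scale. The general role of the prior's variation along a least favorable direction is developed by Rivoirard and Rousseau (2012) and Castillo and Rousseau (2015).

**Outline.** Section 2 sets out the DGPs and the prior. Section 3 establishes coverage at short horizons. Section 4 proves that the horizon restriction is sharp and shows how to relax it. Section 5 concludes.

**Notation.** We write $\|\cdot\|$ for the Frobenius norm, $e_i$ for a unit vector, $\Phi$ for the standard normal distribution function, and $z=\Phi^{-1}(1-a/2)$. Positive constants $c,C$ do not depend on $T$, the horizon or the DGP. Limits are taken along arbitrary sequences of admissible DGPs and horizons, so they are uniform. The symbols $O_p$ and $o_p$ refer to the joint law of the data and a posterior draw.

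## 2 Framework

### 2.1 Model and assumptions

Fix the dimension $n$ and constants $d>1/2$ and $M\ge n(n+2)$. The estimation lag length $p$ and the largest horizon $H$ satisfy $1\le H<p$ and may depend on $T$. We observe $y_{1-p},\dots,y_T$, where
$$A(L)y_t=\varepsilon_t+r_t,\qquad r_t=\alpha(L)\varepsilon_t,\qquad t>-p. \tag{2.1}$$
Here $A(L)=I-\sum_{\ell=1}^{p-H}A_\ell L^\ell$ and $\alpha(L)=\sum_{\ell\ge1}\alpha_\ell L^\ell$. Write $A=(A_1,\dots,A_{p-H},0,\dots,0)$ and $B^0=(I,0,\dots,0)$, both of dimension $n\times np$.

Let $\Psi(L)=A(L)^{-1}\{I+\alpha(L)\}$, understood as a formal power series. Let $\Sigma_0=\operatorname{Var}(\varepsilon_t)$, $\sigma^2=e_1'\Sigma_0e_1$ and $b=\Sigma_0e_1/\sigma^2$. The parameter of interest is the response of variable $i$ to a unit change in the first recursively identified shock:
$$\theta_h=\psi_h'b,\qquad \psi_h'=e_i'\Psi_h,\qquad 1\le h\le H.$$

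The following assumption is indexed by a sequence $k=k_T$, which bounds both the effective number of lags and the amount of misspecification.

**Assumption 2.1.**

i) The $\varepsilon_t$ are i.i.d. with mean zero, $\Sigma_0\succeq I/M$ and $E\|\varepsilon_t\|^4\le M$. The shock $\varepsilon_{1t}$ is independent of $\varepsilon_t-b\varepsilon_{1t}$. The initial history $(y_t,\varepsilon_t)_{t\le-p}$ is independent of $(\varepsilon_t)_{t>-p}$.

ii) $\sum_\ell\ell^{2d}\|A_\ell\|^2\le M$ and $T\sum_\ell\|\alpha_\ell\|^2\le Mk$.

iii) $\|A-B^0\|\ge1/M$.

iv) With $\bar v=\max_{-p<t\le T}E\|y_t\|^2$, one of the following holds:

- (S) $\bar v\le M$, $\sum_{j\le H}\|\Psi_j\|\le M$, and $k\ge\min\{p\log T,\,T^{1/(2d+1)}\}$.
- (U) $\bar v\le T^M$ and $k\ge p\log T$.

Case (S) covers stationary data. Case (U) restricts the roots only through polynomial growth of second moments, so it allows unit and seasonal roots, higher orders of integration, and cointegration. Part (iii) says that the prior mean is not nearly correct. We use it only to bound the estimated tightness.

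**Infinite-order VARs.** Consider a causal stationary VAR($\infty$) with bounded spectral density and $\sum_\ell\ell^{2d}\|A_\ell\|^2\le M$. If $H\le p/2$, truncating it at lag $p-H$ leaves a remainder with $E\|r_t\|^2\le Cp^{-2d}$. Hence, for a suitable $M$, part (ii) holds with $k=T^{1/(2d+1)}$ whenever $p\ge k$.

### 2.2 Prior and credible intervals

Let $x_t=(y_{t-1}',\dots,y_{t-p}')'$. The researcher fits $y_t=Bx_t+u_t$ with $u_t\sim N(0,\Sigma)$, conditional on the first $p$ observations. The prior is the conjugate Minnesota prior, with variables measured in units that make its scale factors one:
$$\Sigma\sim IW(\underline S,\nu),\qquad \operatorname{vec}(B)\mid\Sigma,\lambda\sim N\big(\operatorname{vec}(B^0),\,\lambda^2D^{-1}\otimes\Sigma\big),$$
where $D=\operatorname{diag}(1^{2d},\dots,p^{2d})\otimes I_n$, and $\underline S\succ0$ and $\nu>n-1$ are fixed. We take $\lambda\le\bar\lambda<\infty$ and call $\tau=\lambda^{-2}\ge\tau_0=\bar\lambda^{-2}$ the *tightness*.

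Let $Y$ and $X$ have rows $y_t'$ and $x_t'$, $t=1,\dots,T$. Define
$$\Omega_\tau=X'X+\tau D,\qquad \hat B_\tau=(Y'X+\tau B^0D)\Omega_\tau^{-1},$$
$$S(B,\tau)=\underline S+(Y-XB')'(Y-XB')+\tau(B-B^0)D(B-B^0)',\qquad S_\tau=S(\hat B_\tau,\tau).$$
Given $\tau$, the posterior is $\Sigma\sim IW(S_\tau,T+\nu)$ and $\operatorname{vec}(B)\mid\Sigma\sim N(\operatorname{vec}(\hat B_\tau),\Omega_\tau^{-1}\otimes\Sigma)$. Up to an additive constant, the marginal likelihood $m(\tau)$ satisfies
$$-2\log m(\tau)=n\mathcal L_\tau+(T+\nu)\log\det S_\tau,\qquad \mathcal L_\tau=\log\det\{I+(\tau D)^{-1}X'X\}. \tag{2.2}$$

We consider two procedures.

1. The *hierarchical* procedure gives $\lambda$ a prior density that is at least $c\lambda^C$ on $(0,\bar\lambda]$, such as a truncated Gamma density.
2. The *empirical Bayes* procedure sets $\lambda$ to a maximizer of the marginal likelihood on $[0,\bar\lambda]$.

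All results hold for both, and $\Pi$ denotes the resulting posterior. A draw of the impulse response is
$$\vartheta_h=e_i'[B(L)^{-1}]_h\,\beta,\qquad B(L)=I-\sum_{\ell=1}^pB_\ell L^\ell,\qquad \beta=\Sigma e_1/\Sigma_{11},$$
where $[\cdot]_h$ extracts the coefficient on $L^h$. The credible interval $\mathrm{CI}_h$ runs from the $a/2$ to the $1-a/2$ posterior quantile of $\vartheta_h$.

## 3 Correct coverage at short horizons

Define
$$s_h^2=\frac1{\sigma^2}\Big\{\sum_{j=0}^{h-1}\psi_j'\Sigma_0\psi_j+\psi_h'(\Sigma_0-\sigma^2bb')\psi_h\Big\},$$
$$Z_T=\frac1{s_h\sigma^2\sqrt T}\sum_{t=1}^T\Big\{\sum_{j=1}^h\psi_{h-j}'\varepsilon_t\,\varepsilon_{1,t-j}+\psi_h'(\varepsilon_t-b\varepsilon_{1t})\varepsilon_{1t}\Big\}.$$
For stationary models and fixed $h$, $s_h^2$ is the asymptotic variance of LP (Montiel Olea et al., 2026, Corollary A.2).

**Proposition 3.1.** *Impose Assumption 2.1 and*
$$H^dk+p\log T=o(\sqrt T). \tag{3.1}$$
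*Then, for $1\le h\le H$, we have $Z_T\to_dN(0,1)$ and*
$$\sup_{x\in\mathbb R}\left|\Pi\left(\frac{\sqrt T(\vartheta_h-\theta_h)}{s_h}\le x\right)-\Phi(x-Z_T)\right|\to_p0. \tag{3.2}$$

*Proof.* See Appendix B.1. ∎

**Corollary 3.1.** *Under the same conditions, $P(\theta_h\in\mathrm{CI}_h)\to1-a$ uniformly over the DGPs and over $h\le H$. The interval has length $2zs_hT^{-1/2}\{1+o_p(1)\}$.*

*Proof.* By (3.2), the endpoints are $\theta_h+s_hT^{-1/2}\{Z_T\pm z+o_p(1)\}$. ∎

For fixed $H$, the result allows any misspecification with $(\sum_\ell\|\alpha_\ell\|^2)^{1/2}=o(T^{-1/4})$. This is the order of misspecification that LP is known to tolerate. In case (U), with $d=1$, $p\asymp T^{1/3}$ and $k=p\log T$, the result covers horizons $H=o(T^{1/6}/\log T)$.

**The role of the prior.** Let
$$K(L)=\frac1{s_h\sigma^2}\sum_{j=1}^h\psi_{h-j}e_1'L^j,$$
and let $g$ be the $n\times np$ matrix of coefficients of $K(L)A(L)$ at lags $1,\dots,p$. By (2.1), $gx_t$ is close to a combination of the last $h$ shocks, whatever the persistence of the data. Lemma A.4 shows that shrinkage shifts the standardized posterior by $-\operatorname{bias}_\tau$, where
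$$\operatorname{bias}_\tau=\frac{\tau}{\sqrt T}\operatorname{tr}\{(\hat B_\tau-B^0)Dg'\}. \tag{3.3}$$
This is an inner product in the prior's metric, so it is bounded by a product of two factors. One measures how strongly the prior penalizes the fitted coefficients. The other measures how strongly it penalizes $g$, and it grows at most like $h^d$. Together they give a bias of order at most $h^dk/\sqrt T$.

## 4 Undercoverage at longer horizons

We now show that this order is attained. Throughout Sections 4.1 and 4.2 we consider long lag lengths:
$$k=T^{1/(2d+1)},\qquad p/k\to\infty,\qquad p\log T=o(\sqrt T),\qquad H\le p/2. \tag{4.1}$$
With $\gamma$ as in the introduction, $h^dk/\sqrt T=(h/T^\gamma)^d$.

### 4.1 Limiting coverage at the boundary

Consider the stationary seasonal autoregression
$$y_t=h^{-d}y_{t-h}+\varepsilon_t,\qquad \varepsilon_t\sim N(0,I_n). \tag{4.2}$$
For large $h\le H$, it satisfies Assumption 2.1 in case (S) with $\alpha(L)=0$. The researcher's likelihood is correctly specified. Define
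$$I_d=\Big(1-\frac1{2d}\Big)\frac{\pi}{\sin\{\pi/(2d)\}},\qquad u_*=\Big(\frac{nI_d}{4d}\Big)^{2d/(2d+1)}.$$

**Proposition 4.1.** *Impose (4.1) and (4.2), with $i=1$, $h\le H$ and $h/T^\gamma\to\bar h\in(0,\infty)$. Then $\tau/k\to_pu_*$, and (3.2) holds with $Z_T-u_*\bar h^d$ in place of $Z_T$. Consequently,*
$$P(\theta_h\in\mathrm{CI}_h)\to\Phi(z+u_*\bar h^d)-\Phi(-z+u_*\bar h^d)<1-a.$$

*Proof.* See Appendix B.2. ∎

For $d=1$ we have $u_*=(n\pi/8)^{2/3}$. In a seven-variable VAR, the limiting coverage of a 90% interval is about 38% at $h=T^{1/6}$ and about 1% at $h=2T^{1/6}$.

The reason is that a single hyperparameter governs all lags. The many distant lags with no predictive content lead the marginal likelihood to tighten the prior, and this also shrinks the coefficient at lag $h$.

### 4.2 Worst-case coverage

Let $\underline c_T$ be the infimum of $P(\theta_h\in\mathrm{CI}_h)$ over all $i$, all $h\le H$, and all DGPs satisfying Assumption 2.1 in case (S).

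**Corollary 4.1.** *Under (4.1), $\underline c_T\to1-a$ if and only if $H=o(T^\gamma)$. If $H/T^\gamma\to\infty$, then $\underline c_T\to0$.*

*Proof.* Sufficiency follows from Corollary 3.1. If $H\ne o(T^\gamma)$, then $H\ge\bar hT^\gamma$ along a subsequence for some $\bar h>0$. Apply Proposition 4.1 along it with $h=\lfloor\bar hT^\gamma\rfloor$. If $H/T^\gamma\to\infty$, this argument applies to every $\bar h$ along the full sequence, and we let $\bar h\to\infty$. ∎

Changing the lag decay helps little. Writing $x=2d$, the exponent $\gamma=(x-1)/\{x(x+1)\}$ is maximized at $x=1+\sqrt2$, where it equals $3-2\sqrt2$. This is so even though the class of DGPs shrinks as $d$ increases.

### 4.3 Restoring coverage

The limit $T^\gamma$ disappears if the tightness stays bounded.

**Proposition 4.2.** *Let $\lambda$ be fixed, or chosen by any rule from a fixed compact subset of $(0,\bar\lambda]$. Impose Assumption 2.1 without part (iii). Put $\kappa=k+p\log T$, and let $\bar\mu=1$ in case (S) and $\bar\mu=\sqrt H$ in case (U). If*
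$$H^d\sqrt\kappa+\bar\mu\kappa=o(\sqrt T),$$
*then the conclusions of Proposition 3.1 and Corollary 3.1 hold.*

*Proof.* See Appendix B.1. ∎

For example, take case (S) with $d=1$, $k=T^{1/3}$ and $p\asymp T^{1/3}\log T$. A fixed tightness gives uniform coverage for $H=o(T^{1/3}/\log T)$. An estimated tightness gives it only for $H=o(T^{1/6})$.

Using fewer lags can also help, if the shorter model is adequate. For the DGP of Proposition 4.1, Corollary 3.1 gives correct coverage with $H=h$, $p=2h$ and $k=p\log T$. Indeed $h^{d+1}\log T=o(\sqrt T)$, because $\gamma<1/(2d+1)$. Thus adding lags to a hierarchical Bayesian VAR can destroy its coverage.

## 5 Conclusion

The results have three implications for applied work.

1. At short horizons, hierarchical Minnesota intervals are valid confidence intervals, even with unit roots and moderate misspecification. In stationary models they are then asymptotically as wide as LP intervals.
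2. A lag length well above the horizon does not ensure coverage. With many lags and the standard decay, the uniform guarantee ends at horizons of order $T^{1/6}$, which is about three for sixty years of monthly data.
3. A researcher who wants frequentist coverage should bound $\lambda$ away from zero.

These statements are asymptotic, and we have not studied their finite-sample accuracy. We also do not cover deterministic terms, dummy observation priors, heteroskedasticity, an estimated lag decay, or a growing number of variables.

## Appendix A Auxiliary lemmas

Throughout, Assumption 2.1 holds and $\kappa=k+p\log T=o(\sqrt T)$. Part (iii) is used only in Lemma A.3. Note that $k\ge\log T$ for large $T$.

Let $\mathcal F_t$ be generated by $(y_s,\varepsilon_s)_{s\le t}$. Let $\mathcal E$ and $R$ have rows $\varepsilon_t'$ and $r_t'$, so that $E\|R\|^2\le Ck$. Put
$$\Delta=A-B^0,\qquad U_\tau=(\mathcal E+R)'X-\tau\Delta D,\qquad \rho_\tau=\|U_\tau\Omega_\tau^{-1/2}\|.$$
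Then $\|\Delta D^{1/2}\|\le C$. Completing the square gives
$$\hat B_\tau-A=U_\tau\Omega_\tau^{-1},\qquad S(B,\tau)=S_\tau+(B-\hat B_\tau)\Omega_\tau(B-\hat B_\tau)'. \tag{A.1}$$

**Lemma A.1.** *We have $\mathcal L_k=O_p(k)$. For each fixed $\bar u$, uniformly over $\tau\in[\tau_0,\bar uk]$,*
$$\rho_\tau^2=O_p(\kappa),\qquad \tau\rho_\tau^2=O_p(k^2),\qquad S_\tau=\mathcal E'\mathcal E+O_p(\kappa).$$

*Proof.* We start from the recursion of Lai and Wei (1982). Let $\xi_t$ be martingale differences with conditional second moments at most $C$, let $w_t$ be predictable, and let $J_0\succ0$ be nonrandom. Put $J_t=J_0+\sum_{s\le t}w_sw_s'$ and $N_t=\|\sum_{s\le t}\xi_sw_s'J_t^{-1/2}\|^2$. Since $J_t$ is predictable and increasing,
$$E_{t-1}N_t\le N_{t-1}+Cw_t'J_t^{-1}w_t\le N_{t-1}+C\log(\det J_t/\det J_{t-1}).$$
Therefore
$$EN_T\le C\,E\log(\det J_T/\det J_0). \tag{A.2}$$

In particular, $\eta_\tau=\|\mathcal E'X\Omega_\tau^{-1/2}\|$ satisfies $E\eta_\tau^2\le C\,E\mathcal L_\tau$. By the Hadamard and Jensen inequalities,
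$$E\mathcal L_\tau\le n\sum_{\ell=1}^p\log\Big(1+\frac{T\bar v}{\tau\ell^{2d}}\Big)\le C\min\{p\log T,\,(T\bar v/\tau)^{1/(2d)}\}.$$
Hence $\eta_{\tau_0}^2=O_p(p\log T)$. In both cases (S) and (U), it also follows that $\mathcal L_k$ and $\eta_k^2$ are $O_p(k)$.

The function $\eta_\tau^2$ is nonincreasing in $\tau$. The function $\tau\eta_\tau^2$ is nondecreasing, because $\tau\Omega_\tau^{-1}=(X'X/\tau+D)^{-1}$. Thus $\eta_\tau\le\eta_{\tau_0}$ and $\tau\eta_\tau^2\le\max(\tau,k)\eta_k^2$. The bounds on $\rho_\tau$ follow from $\rho_\tau\le\eta_\tau+\|R\|+C\sqrt\tau$.

Finally, (A.1) at $B=A$ gives
$$S_\tau=\underline S+(\mathcal E+R)'(\mathcal E+R)+\tau\Delta D\Delta'-U_\tau\Omega_\tau^{-1}U_\tau'. \tag{A.3}$$
The martingale sum $\mathcal E'R$ is $O_p(\sqrt k)$, which proves the last claim. ∎

For $h\le p$, let $v_t=(\varepsilon_{t-1}',\dots,\varepsilon_{t-h}')'$. Iterating (2.1) gives
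$$x_t=Gv_t+\bar x_t,\qquad \bar x_t=E(x_t\mid\mathcal F_{t-h-1}),$$
where the $(\ell,j)$ block of the $np\times nh$ matrix $G$ is $\Psi_{j-\ell}$ if $\ell\le j$ and zero otherwise. Let $V$ and $\bar X$ have rows $v_t'$ and $\bar x_t'$, and put $\bar\Omega=\bar X'\bar X+\tau_0I$.

**Lemma A.2.** *For $1\le j,l\le h\le p$,*
$$E\Big\|\sum_t\varepsilon_{t-j}\varepsilon_{t-l}'-T\Sigma_0\mathbb 1(j=l)\Big\|^2\le CT,\qquad E\Big\|\sum_t\varepsilon_{t-j}\bar x_t'\bar\Omega^{-1/2}\Big\|^2\le Cp\log T. \tag{A.4}$$
*With probability tending to one,*
$$\Omega_\tau\succeq c\,(TGG'+\bar\Omega)\quad\text{for all }\tau\ge\tau_0. \tag{A.5}$$

*Proof.* The centered summands in the first sum are uncorrelated and have bounded variance. The second bound follows from (A.2) with the filtration $(\mathcal F_{t-j})_t$. The log determinant is bounded as before, since conditioning reduces second moments.

By (A.4), $\|V'V/T-I_h\otimes\Sigma_0\|=O_p(h/\sqrt T)=o_p(1)$ and $\|V'\bar X\bar\Omega^{-1/2}\|^2=O_p(hp\log T)=o_p(T)$. For any vector $\delta$,
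$$\delta'\Omega_\tau\delta\ge\|VG'\delta\|^2+\delta'\bar\Omega\delta+2\delta'GV'\bar X\delta.$$
With probability tending to one, the first term is at least $cT\|G'\delta\|^2$ for all $\delta$. The last term is bounded by $o_p(1)\sqrt T\|G'\delta\|\,\|\bar\Omega^{1/2}\delta\|$, uniformly in $\delta$. This proves (A.5). ∎

**Lemma A.3.** *Under both procedures, $\tau=O_p(k)$.*

*Proof.* Choose a fixed integer $h_0\ge1$ with $Mh_0^{-2d}\le1/(4M^2)$. Let the subscript $(1)$ select the first $\min(h_0,p)$ lag blocks of an $n\times np$ matrix. Assumption 2.1(ii)–(iii) gives $\|\Delta_{(1)}\|\ge1/(2M)$.

Apply (A.5) with $h=\min(h_0,p)$. The nonzero part of $G$ is then block triangular, of bounded size, with identity diagonal blocks and bounded entries. So, with probability tending to one, $\|J\Omega_\tau^{1/2}\|^2\ge cT\|J_{(1)}\|^2$ for all $J$ and $\tau$. By (A.1) and Lemma A.1, it follows that $\|(\hat B_{\tau_1}-B^0)_{(1)}\|\ge1/(4M)$ for all $\tau_1\in[k,2k]$, again with probability tending to one.

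For $\tau>\tau_1$, (A.1) gives
$$S_\tau-S_{\tau_1}=(\hat B_\tau-\hat B_{\tau_1})\Omega_{\tau_1}(\hat B_\tau-\hat B_{\tau_1})'+(\tau-\tau_1)(\hat B_\tau-B^0)D(\hat B_\tau-B^0)'.$$
This matrix is positive semidefinite. By the triangle inequality, one of $(\hat B_\tau-\hat B_{\tau_1})_{(1)}$ and $(\hat B_\tau-B^0)_{(1)}$ has norm at least $1/(8M)$. The trace is therefore at least $c\min(T,\tau-\tau_1)$.

We have $S_{\tau_1}\preceq CT\,I$ with probability tending to one, and $\det(I+J)\ge1+\operatorname{tr}J$ for $J\succeq0$. Since $\mathcal L_\tau\ge0$ and $\mathcal L_{\tau_1}\le\mathcal L_k$, equation (2.2) yields
$$\log m(\tau)-\log m(\tau_1)\le n\mathcal L_k/2-c\min(T,\tau-\tau_1).$$
For all $\tau\ge\bar uk$, the right side is at most $O_p(k)-c(\bar u-2)k$. Taking $\bar u$ large proves the claim for the maximizer. It also proves the claim for the hierarchical posterior, because the prior mass of $[k,2k]$ is at least $T^{-C}\ge e^{-Ck}$. ∎

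For the next lemma, put $\mu=s_h^{-1}\sum_{j=0}^h\|\psi_j\|$.

**Lemma A.4.** *Let $h\le H$. Then $\mu\le C\sqrt h$, and $\mu\le C$ in case (S). Suppose that $\mu\kappa=o(\sqrt T)$, $\tau=O_p(k)$ and $\tau h^{2d}=o_p(T)$. Then*
$$\sqrt T(\vartheta_h-\theta_h)/s_h=Z_T-\operatorname{bias}_\tau+\mathcal N+o_p(1), \tag{A.6}$$
*where $\mathcal N\sim N(0,1)$ is independent of the data and $Z_T\to_dN(0,1)$. Moreover,*
$$|\operatorname{bias}_\tau|\le Ch^d(\tau+\sqrt\tau\rho_\tau)/\sqrt T. \tag{A.7}$$

*Proof.* **Step 1: deterministic bounds.** Since $d>1/2$, Cauchy–Schwarz gives $\sum_\ell\|A_\ell\|\le C$. Also $\sum_{\ell\le h}\|\alpha_\ell\|\le(hMk/T)^{1/2}\to0$. Hence the norms of the coefficients of $\{I+\alpha(L)\}^{-1}A(L)=\Psi(L)^{-1}$ up to lag $h$ have a bounded sum. The coefficient on $L^h$ in $e_i'\Psi(L)\Psi(L)^{-1}=e_i'$ then shows that $\|\psi_h\|\le C\max_{j<h}\|\psi_j\|$. It follows that
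$$1\le\sum_{j=0}^h\|\psi_j\|^2\le Cs_h^2.$$
This gives the bounds on $\mu$, as well as $\sum_j\|K_j\|^2\le C$ and $\sum_j\|K_j\|\le C\mu$.

Using $(j+\ell)^d\le2^d(j^d+\ell^d)$ and Young's convolution inequality,
$$\|gD^{1/2}\|\le C(h^d+\mu)\le Ch^d.$$
By (A.1), $\|(\hat B_\tau-B^0)D^{1/2}\|\le C+\rho_\tau/\sqrt\tau$. These two bounds prove (A.7).

**Step 2: linearization.** Define $\Gamma(L)=I-B(L)\Psi(L)$. It has no constant term, and $B(L)^{-1}=\Psi(L)\{I-\Gamma(L)\}^{-1}$. Its first $h$ coefficients form the matrix
$$\Gamma(B)=(B-A)G-\alpha_{1:h},\qquad \alpha_{1:h}=(\alpha_1,\dots,\alpha_h).$$

By Lemma A.1, a posterior draw satisfies $\Sigma=\Sigma_0+o_p(1)$. Therefore $\|(B-\hat B_\tau)\Omega_\tau^{1/2}\|^2=O_p(p)$. Together with (A.5) and Lemma A.1, this gives $\|\Gamma(B)\|^2=O_p(\kappa/T)$, and so $\sum_{j\le h}\|\Gamma_j\|=O_p(\sqrt{h\kappa/T})=o_p(1)$.

Each coefficient of $\Gamma(L)^2$ up to lag $h$ has norm at most $\|\Gamma(B)\|^2$. Hence the corresponding coefficients of $\sum_{l\ge2}\Gamma(L)^l$ are uniformly $O_p(\kappa/T)$. Their contribution to $\vartheta_h/s_h$ is $O_p(\mu\kappa/T)=o_p(T^{-1/2})$.

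Let $W$ be the $nh\times n$ matrix with blocks $W_j=b\psi_{h-j}'/s_h$. Step 5 shows that $\beta-b=O_p(T^{-1/2})$, so the cross term between $\Gamma(B)$ and $\beta-b$ is $O_p(\sqrt\kappa/T)$. Thus
$$(\vartheta_h-\theta_h)/s_h=\operatorname{tr}\{\Gamma(B)W\}+\psi_h'(\beta-b)/s_h+o_p(T^{-1/2}). \tag{A.8}$$

**Step 3: posterior mean of the first term.** Put $f_t=K(L)\varepsilon_t$ and $q_t=K(L)r_t$, and let $F$ and $Q$ have rows $f_t'$ and $q_t'$. The polynomial $K(L)A(L)$ has degree at most $p$, so (2.1) gives $Xg'=F+Q$. Also $E(v_tf_t')=W$ and $E\|Q\|^2\le C\mu^2k$. We can therefore write
$$TGW=\Omega_\tau g'-\tau Dg'-\Xi,\qquad \Xi=G(V'F-TW)+\bar X'F+X'Q. \tag{A.9}$$

By (A.4), (A.5) and $\sum_j\|K_j\|\le C\mu$, the three terms of $\Omega_\tau^{-1/2}\Xi$ have norms $O_p(\mu\sqrt h)$, $O_p(\mu\sqrt{p\log T})$ and $O_p(\mu\sqrt k)$, respectively. Hence $\|\Omega_\tau^{-1/2}\Xi\|=O_p(\mu\sqrt\kappa)$, and we obtain the product bound
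$$|\operatorname{tr}(U_\tau\Omega_\tau^{-1}\Xi)|\le\rho_\tau\|\Omega_\tau^{-1/2}\Xi\|=O_p(\mu\kappa).$$
Multiply (A.9) on the left by $\hat B_\tau-A=U_\tau\Omega_\tau^{-1}$ and take traces:
$$T\operatorname{tr}\{(\hat B_\tau-A)GW\}=\sum_t(\varepsilon_t+r_t)'(f_t+q_t)-\sqrt T\operatorname{bias}_\tau+O_p(\mu\kappa).$$

The martingale sum $\sum_t\varepsilon_t'q_t$ is $O_p(\mu\sqrt k)$, and $|\sum_tr_t'q_t|\le\|R\|\|Q\|=O_p(\mu k)$. To handle $\sum_tr_t'f_t$, write
$$\sum_t\varepsilon_{t-j}r_t'=\sum_\ell\sum_t\varepsilon_{t-j}\varepsilon_{t-\ell}'\alpha_\ell'.$$
Within each of the groups $\ell<j$, $\ell=j$ and $\ell>j$, the centered summands are uncorrelated. So this sum differs from $T\Sigma_0\alpha_j'$ by at most $C\sqrt k$ in $L^2$. Since $K_j\Sigma_0=W_j'$, we get $\sum_tr_t'f_t=T\operatorname{tr}(\alpha_{1:h}W)+O_p(\mu\sqrt k)$. Collecting terms,
$$\sqrt T\operatorname{tr}\{\Gamma(\hat B_\tau)W\}=T^{-1/2}\sum_t\varepsilon_t'f_t-\operatorname{bias}_\tau+o_p(1). \tag{A.10}$$

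**Step 4: posterior variance of the first term.** Given the data, $\tau$ and $\Sigma$, the variable $\sqrt T\operatorname{tr}\{\Gamma(B)W\}$ is normal. Its mean is (A.10), and its variance is $T\operatorname{tr}(\Sigma W'G'\Omega_\tau^{-1}GW)$.

We have $\|\Omega_\tau^{-1/2}\tau Dg'\|\le C\sqrt\tau h^d=o_p(\sqrt T)$. So (A.9) gives
$$\sqrt T\,\Omega_\tau^{-1/2}GW=T^{-1/2}\Omega_\tau^{1/2}g'+o_p(1).$$
Since $\|V'V/T-I_h\otimes\Sigma_0\|=o_p(1)$,
$$g\Omega_\tau g'/T=(F+Q)'(F+Q)/T+\tau gDg'/T=E(f_tf_t')+o_p(1).$$
The variance is thus $\omega_1^2+o_p(1)$, where $\omega_1^2=\operatorname{tr}\{\Sigma_0E(f_tf_t')\}=\operatorname{Var}(\varepsilon_t'f_t)$.

**Step 5: the impact vector.** If $n=1$, then $\beta=b=1$. Otherwise, partition matrices after the first row and column. Under the law $IW(S,T+\nu)$, the vector $\Sigma_{21}/\Sigma_{11}$ is $N(S_{21}/S_{11},\Sigma_{22\cdot1}/S_{11})$ given the Schur complement $\Sigma_{22\cdot1}$. By Lemma A.1,
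$$\sqrt T\,(S_\tau e_1/S_{\tau,11}-b)=\frac1{\sigma^2\sqrt T}\sum_t(\varepsilon_t-b\varepsilon_{1t})\varepsilon_{1t}+o_p(1).$$
Hence $\beta-b=O_p(T^{-1/2})$. Put $\zeta_t=\psi_h'(\varepsilon_t-b\varepsilon_{1t})\varepsilon_{1t}/(s_h\sigma^2)$. Then
$$\sqrt T\psi_h'(\beta-b)/s_h=T^{-1/2}\sum_t\zeta_t+\omega_2\mathcal N_2+o_p(1),$$
where $\mathcal N_2$ is standard normal and independent of the data, and
$$\omega_2^2=\psi_h'(\Sigma_0-\sigma^2bb')\psi_h/(s_h^2\sigma^2).$$
Assumption 2.1(i) gives $\operatorname{Var}(\zeta_t)=\omega_2^2$, and the definition of $s_h$ gives $\omega_1^2+\omega_2^2=1$.

The standardized normal variable in Step 4 is independent of the data, $\tau$ and $\Sigma$, and hence of $\mathcal N_2$. Since $Z_T=T^{-1/2}\sum_t(\varepsilon_t'f_t+\zeta_t)$, substituting into (A.8) proves (A.6).

**Step 6: the sampling distribution.** The summands of $Z_T$ are martingale differences. They have bounded fourth moments, by Assumption 2.1(i) and $\sum_j\|K_j\|^2\le C$. Their average conditional variance is
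$$\operatorname{tr}(\Sigma_0F'F/T)+2\Big(T^{-1}\sum_tf_t\Big)'E(\varepsilon_t\zeta_t)+\omega_2^2.$$
This tends to one in probability, because $T^{-1}\sum_tf_t=O_p(\mu/\sqrt T)=o_p(1)$. The martingale central limit theorem gives $Z_T\to_dN(0,1)$. ∎

## Appendix B Proofs

### B.1 Proof of Propositions 3.1 and 4.2

Under (3.1), $\mu\kappa=o(\sqrt T)$. In case (S) this holds because $\mu\le C$. In case (U) it holds because $\mu\le Ch^d$ and $\kappa\le2k$. Lemma A.3 gives $\tau=O_p(k)$, so $\tau h^{2d}=o_p(T)$ and Lemma A.4 applies. By (A.7) and Lemma A.1,
$$\operatorname{bias}_\tau=O_p(h^dk/\sqrt T)=o_p(1).$$

Under the conditions of Proposition 4.2, $\tau$ is bounded and $\mu\le C\bar\mu$, so Lemma A.4 applies directly. Now
$$\operatorname{bias}_\tau=O_p(h^d\sqrt{\kappa/T})=o_p(1).$$

In both cases the standardized draw equals $Z_T+\mathcal N+o_p(1)$. By Markov's inequality, the posterior probability that the remainder exceeds any fixed positive number tends to zero in probability. Since $\mathcal N$ is independent of the data and $\Phi$ is Lipschitz, (3.2) follows. ∎

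### B.2 Proof of Proposition 4.1

Write $\phi=h^{-d}$. Here $R=0$, and the only nonzero blocks of $\Delta$ are $\Delta_1=-I$ and $\Delta_h=\phi I$. Thus $\|\Delta D^{1/2}\|^2=2n$. By Lemma A.3, it suffices to study $m(\tau)$ on $[\tau_0,\bar uk]$ for each fixed large $\bar u$. The approximations in Steps 1–3 are uniform on this interval. Define
$$J=(T/\tau)^{1/(2d)}\ge ck,\qquad w_\ell=\frac1{1+(\ell/J)^{2d}},\qquad \mathcal L^\circ_\tau=\sum_{\ell=1}^p\log\{1+(J/\ell)^{2d}\}.$$
Note that $ck\le\sum_{\ell\le p}w_\ell\le\mathcal L_\tau^\circ$.

**Step 1: the design matrix.** The eigenvalues of $E(x_tx_t')$ lie between $(1+\phi)^{-2}$ and $(1-\phi)^{-2}$. Each entry of $X'X/T$ has variance $O(1/T)$, and $p=o(\sqrt T)$. Therefore $X'X/T-I\to_p0$ in operator norm. It follows that $\Omega_\tau$ lies between $\{1\pm o_p(1)\}(TI+\tau D)$. By concavity of $\log(1+x)$,
$$\mathcal L_\tau=\{1+o_p(1)\}\,n\mathcal L_\tau^\circ. \tag{B.1}$$

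**Step 2: the fitted noise.** Let $\chi_\ell=\|T^{-1/2}\sum_t\varepsilon_ty_{t-\ell}'\|^2$. Define $\chi_\ell^\circ$ in the same way with $\varepsilon_{t-\ell}$ in place of $y_{t-\ell}$. Since $E\|y_t-\varepsilon_t\|^2\le C\phi^2$, we have $E|\chi_\ell-\chi_\ell^\circ|\le C\phi$.

The entries of $T^{-1/2}\sum_t\varepsilon_t\varepsilon_{t-\ell}'$, $\ell\ge1$, are mutually uncorrelated Gaussian quadratic forms with mean zero and variance one. Their defining matrices have operator norm at most $T^{-1/2}$ and Frobenius norm at most one. Their joint fourth cumulants are fixed linear combinations of traces of products of four such matrices, and so are $O(1/T)$. Hence $E\chi_\ell^\circ=n^2$, $\operatorname{Var}(\chi_\ell^\circ)\le C$, and $\operatorname{Cov}(\chi_\ell^\circ,\chi_l^\circ)=O(1/T)$ for $\ell\ne l$.

Put $C_j=\sum_{\ell\le j}(\chi_\ell-n^2)$. For $j\le p$,
$$E|C_j|\le C(\sqrt j+j/\sqrt T+j\phi)\le CT^{-c}(j+k).$$
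Apply Markov's inequality at the $O(\log^2T)$ distinct points $\min\{p,\lfloor(1+1/\log T)^l\rfloor\}$, $l\ge0$. Between these points, use the monotonicity of $\sum_{\ell\le j}\chi_\ell$. This gives $\max_{j\le p}|C_j|/(j+k)=o_p(1)$.

Since $w_\ell$ is decreasing, summation by parts yields
$$\Big|\sum_{\ell\le p}w_\ell(\chi_\ell-n^2)\Big|\le o_p(1)\Big(\sum_{\ell\le p}w_\ell+k\Big).$$
Now $\|\mathcal E'X(TI+\tau D)^{-1/2}\|^2=\sum_\ell w_\ell\chi_\ell$, while
$$\|\tau\Delta D(TI+\tau D)^{-1/2}\|^2\le n\tau^2(1+h^{2d})/T=O(1).$$
Consequently,
$$\rho_\tau^2=\{1+o_p(1)\}\,n^2\sum_{\ell\le p}w_\ell. \tag{B.2}$$

**Step 3: the marginal likelihood.** In (A.3), $(\underline S+\mathcal E'\mathcal E)/T\to_pI$. The two remaining matrices are positive semidefinite, with traces $2n\tau$ and $\rho_\tau^2$, both $o_p(T)$. Expanding the log determinant gives
$$(T+\nu)\log\det S_\tau=\text{const}+2n\tau-\rho_\tau^2+o_p(\tau+\rho_\tau^2),$$
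where the constant does not depend on $\tau$. Define
$$\mathcal G(\tau)=\mathcal L^\circ_\tau-\sum_{\ell\le p}w_\ell=\sum_{\ell\le p}\varphi(\ell/J),\qquad \varphi(x)=\log(1+x^{-2d})-\frac1{1+x^{2d}}.$$
The function $\varphi$ is positive and decreasing. Integration by parts gives
$$\int_0^\infty\varphi(x)\,dx=(2d-1)\int_0^\infty\frac{dx}{1+x^{2d}}=I_d.$$

We also have $\mathcal L_\tau^\circ\le C\mathcal G(\tau)$. Indeed, each term of $\mathcal L_\tau^\circ$ with $\ell\le J$ is at most $4\varphi(\ell/J)$. The terms with $\ell>J$ sum to at most $CJ$, and they are present only if $p>J$, in which case $\mathcal G(\tau)\ge cJ$. Combining this with (2.2), (B.1) and (B.2),
$$-2\log m(\tau)=\text{const}+\{1+o_p(1)\}\{n^2\mathcal G(\tau)+2n\tau\}.$$

At $\tau=uk$ we have $J=ku^{-1/(2d)}$. Since $p/k\to\infty$, convergence of Riemann sums gives
$$\{n^2\mathcal G(uk)+2nuk\}/k\to n^2I_du^{-1/(2d)}+2nu,$$
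locally uniformly in $u>0$. The limit has the unique minimizer $u_*$. It diverges as $u\to0$, and $\mathcal G$ is decreasing, so values of $u$ near zero are excluded as well.

Thus, for each $\delta>0$, there is a $\delta'>0$ with the following property. With probability tending to one, $\log m(\tau')-\log m(\tau)\ge\delta'k$ whenever $|\tau'/k-u_*|\le\delta'$, $|\tau/k-u_*|>\delta$ and $\tau\le\bar uk$. The set of such $\tau'$ has prior mass at least $T^{-C}$, and $k/\log T\to\infty$. Hence $\tau/k\to_pu_*$ under both procedures.

**Step 4: the bias.** In model (4.2), $b=\psi_0=e_1$, $\psi_j=0$ for $0<j<h$, and $\psi_h=\phi e_1$. So $s_h=1$, and $g$ contains the coefficients of $e_1e_1'(L^h-\phi L^{2h})$. Therefore $\operatorname{tr}(\Delta Dg')=\phi h^{2d}=h^d$.

Lemma A.1 and Step 3 give $\rho_\tau=O_p(\sqrt k)$. By Step 1 and $kh^d=O(\sqrt T)$,
$$|\tau\operatorname{tr}\{(\hat B_\tau-A)Dg'\}|\le\rho_\tau\,\tau\|\Omega_\tau^{-1/2}Dg'\|=O_p\big(k^{3/2}h^{2d}/\sqrt T\big)=O_p\big(\sqrt{T/k}\big).$$
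It follows that
$$\operatorname{bias}_\tau=\tau h^d/\sqrt T+o_p(1)\to_pu_*\bar h^d.$$

The conditions of Lemma A.4 hold, since $\mu\le C$ and $\tau h^{2d}=O_p(T/k)$. The argument of Appendix B.1 now gives (3.2) with the stated shift. The endpoints of the interval are $\theta_h+T^{-1/2}\{Z_T-u_*\bar h^d\pm z+o_p(1)\}$, and the coverage formula follows. ∎
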